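\documentclass{m2an}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Nonlocal gradient operators with rough one-sided kernels: Korn and inf-sup inequalities on Lipschitz bodies and point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correspondence models of peridynamics, like many particle methods, evaluate a classical constitutive law on one nonlocal gradient per point, and they are prone to zero-energy modes. Breaking the symmetry of the interaction is known to restore coercivity for translation invariant kernels, a class that excludes both free surfaces and irregular particle sets. We prove that one-sidedness gives stability without any invariance or smoothness. If a nonlocal gradient is exact on affine functions, and its kernel takes values locally in an acute cone and satisfies a connectivity condition, then Korn's second inequality holds in $L^p$, $1<p<\infty$, and the associated divergence satisfies the inf-sup condition. The kernel need only be bounded and measurable, the underlying measure may be continuous or atomic, and the constants do not depend on the horizon. The proofs use controlled random walks in place of Fourier symbols. As applications, we obtain well-posedness and convergence for correspondence models of elasticity and Stokes flow with traction conditions on any Lipschitz body, pinned on one ball whose radius is comparable to the horizon. We also give an explicit particle scheme, with boundedly many neighbors and no penalty term, that converges without locking on all quasi-uniform point clouds.
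\end{abstract}

\maketitle

\section*{Introduction}

Nonlocal continuum models replace derivatives by integrals over a neighborhood of radius $\delta$, and a quadrature of these integrals turns them into particle methods. In peridynamics \cite{s00}, the correspondence models \cite{sewxa} compute one nonlocal deformation gradient at each point and insert it into a classical constitutive law. Nodally integrated meshfree methods have the same structure. Their well known defect is that the contributions of different bonds can cancel, so that oscillatory displacements cost little or no energy. For incompressible materials the pressure can oscillate as well. The usual remedies add a penalty \cite{s17}, use several gradients per point \cite{cs19,crrr19}, or stagger the discretization \cite{tmh}.

Whether a single nonlocal gradient can be stable by itself has therefore been a central question. Du and Tian \cite{dt18,dt20} showed that radial kernels with a strong singularity give coercive energies. Lee and Du \cite{ld} discovered that no singularity is needed if the interaction is restricted to a half-ball. Their analysis is periodic, and they proposed three directions for further work: sectors, general domains and boundary conditions, and discretizations other than spectral ones. Han and Tian \cite{ht} proved Poincar\'e and Korn inequalities for half-ball gradients of functions that vanish outside a bounded domain. Han, Mengesha and Tian \cite{hmt} added compactness, uniform Poincar\'e inequalities and the convergence of Galerkin approximations. A parallel theory for singular radial kernels is developed in \cite{bcm,bms,bg}.

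These works rely on translation invariance and the Fourier transform. Invariance is lost near a free surface, and it is lost everywhere on an irregular set of particles, where the components of the gradient do not even commute. Free surfaces are a real difficulty: without a volume constraint, even the truncated fractional gradient has an infinite dimensional null space \cite{ks}. The nonlocal Korn inequalities that are available without boundary conditions, such as those of \cite{ms,hm}, concern double integrals in which each bond is penalized separately, so that no cancellation can occur.

In this work we give a stability criterion that needs no invariance. Apart from exactness on affine functions and a connectivity condition, we assume that the vector weights of the gradient lie locally in an acute cone. This can be checked bond by bond. Our main results are that it implies Korn's second inequality (Theorem \ref{t:korn}) and the inf-sup condition (Theorem \ref{t:infsup}), uniformly in $\delta$, for continua and point clouds alike. We know of no earlier result of either kind for one-point gradients with measurable kernels. Together they address the three directions of \cite{ld}. They cover the original correspondence gradient of \cite{sewxa} with sector neighborhoods on any Lipschitz body, its particle discretization, and a scheme with boundedly many neighbors on any quasi-uniform cloud. In each case we prove convergence to the classical traction problem, uniformly up to the incompressible limit (Theorem \ref{t:conv}). For topological reasons the orientation of the sectors has in general one singular point, around which we pin the body.

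The cone condition says that the nonlocal derivatives in an open set of directions $e$ generate random walks. For a strain-free displacement $u$, the component $u\cdot e$ is harmonic for the walk with drift $e$. We steer these walks by summable changes of direction to show that $u$ is almost rigid. Steered walks are used in the regularity theory of stochastic games \cite{lps}, and we also borrow Campanato's iteration, the idea of Kato's inequality, and Bogovski\u{\i}'s kernel \cite{bog}. That one-sided fluxes can replace a penalty is known for discontinuous Galerkin methods \cite{cd}.

The paper proceeds as follows. Section 1 introduces the operators, their adjoints and the random walks, proves the two main theorems, and discusses the choice of orientation. Section 2 treats sector and Voronoi gradients and applies them to elasticity and Stokes flow. Section 3 contains concluding remarks.

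\section{Nonlocal one-sided gradient operators}

Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $0<\delta\le1$. Balls $B(z,R)$ are closed. Let $\mu$ be a finite Borel measure on a Borel set $X\subset\overline\Omega$, for instance Lebesgue measure or a sum of particle volumes. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and represent its elements by finite Borel functions. Given a Borel kernel $\beta:X\times X\to\RR^d$, we define
\begin{equation}\label{e:G}
\cG u(x)=\int (u(y)-u(x))\otimes\beta(x,y)\,d\mu(y)
\end{equation}
for scalar or vector valued $u$. For vector fields, the nonlocal strain and divergence are $\cE u=\sym\cG u$ and $\cD u=\operatorname{tr}\cG u$. We assume throughout that, for some $\Lambda\ge1$, all $z\in\overline\Omega$ and all $x,y\in X$,
\begin{gather}
\Lambda^{-1}\delta^d\le\mu(B(z,\delta))\le\Lambda\delta^d,\qquad |\beta(x,y)|\le\Lambda\delta^{-d-1}\chi_{\{|x-y|\le\delta\}},\label{A1}\\
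\int (y-x)\otimes\beta(x,y)\,d\mu(y)=I_d.\label{A2}
\end{gather}
Paths of bonds are counted by the powers of the nonnegative operator
$$
Qv(x)=v(x)+\delta\int|\beta(x,y)|\,v(y)\,d\mu(y).
$$
We identify such operators with their kernels, so that $Q(x,A)=Q\chi_A(x)$. Fix $\theta,\kappa\in(0,1]$ and an integer $m\ge1$, and put
$$
\tau=\frac1{4\Lambda^2},\qquad r_0=\frac6{\tau\theta},\qquad c_0=\frac{\tau\theta}2.
$$

\begin{dfntn}
A point $z\in\overline\Omega$ is \emph{$M$-regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] There is a unit vector $n$ such that $n\cdot\beta(x,y)\ge\theta|\beta(x,y)|$ for all $x\in X\cap B(z,M\delta)$ and $y\in X$.
\item[(R2)] If $x,x'\in X\cap B(z,M\delta)$ and $|x-x'|\le2r_0\delta$, then $Q^m(x,\cdot)$ and $Q^m(x',\cdot)$ dominate a common nonnegative measure of mass $\kappa$.
\end{enumerate}
\end{dfntn}

Condition (R1) is the one-sidedness. It holds for radial weights on sectors smaller than a half-ball. It also holds for the modified gradient of \cite{ld}, whose kernel is $w_\delta(|\xi|)(\xi/|\xi|+\vec k)$ with $\xi=y-x$, when $|\vec k|>1$. For particles with boundedly many neighbors, (R2) says that two nearby particles lead to a common one along short paths of bonds that are not too weak.

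The space of infinitesimal rigid motions is denoted by $\cR$. We measure displacements in the bond-based seminorm
$$
[u]_{p,A}^p=\delta^{-d-p}\int_A\int_{B(x,3\delta)}|u(y)-u(x)|^p\,d\mu(y)\,d\mu(x),\qquad [u]_p=[u]_{p,X},
$$
which detects every oscillation. In this section the constants $c,C>0$ depend only on $\Omega,p,\Lambda,\theta,\kappa,m$, and any further dependence is shown by subscripts.

All proofs up to the end of Subsection \ref{s:infsup} are written in units in which the horizon is one, and so are the statements in Subsections \ref{s:cons}--\ref{s:decay}. The domain is then $\Omega_1=\delta^{-1}\Omega$. Uniformly in $\delta$, any two points $z,z'\in\overline\Omega_1$ are joined in $\overline\Omega_1$ by a curve of length at most $C|z-z'|$, and $|\Omega_1\cap B(z,1)|\ge c$.

\subsection{Consistency and elementary estimates}\label{s:cons}

\begin{lmm}\label{l:elem}
Let $z\in\overline\Omega_1$ and $1\le p<\infty$.
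\begin{enumerate}
\item[(i)] We have $\|\cG v\|_p\le C[v]_p\le C\|v\|_p$. For smooth $v$, $|\cG v(x)-\nabla v(x)|\le C\sup_{B(x,1)}|\nabla^2v|$.
\item[(ii)] Every affine function $\ell$ satisfies $|\ell(z)|+|\nabla\ell|\le C\int_{B(z,2)}|\ell|\,d\mu$.
\item[(iii)] Let $v_z$ be the $\mu$-mean of $v$ on $B(z,1)$. If $R\ge1$ and $z'\in\overline\Omega_1\cap B(z,R)$, then
$$\|v-v_z\|_{L^p(B(z',1);\mu)}\le CR\,[v]_{p,B(z,CR)}.$$
\end{enumerate}
\end{lmm}

\begin{proof}
Part (i) follows from \eqref{A1}, \eqref{A2}, H\"older's inequality and Taylor's formula. For $x\in X\cap B(z,1)$ we have
$$|\nabla\ell|=|\cG\ell(x)|\le C|\ell(x)|+C\int_{B(z,2)}|\ell|\,d\mu,\qquad |\ell(z)|\le|\ell(x)|+|\nabla\ell|.$$
Averaging over $x$ gives (ii). For (iii), join $z$ to $z'$ by at most $CR$ points of $\overline\Omega_1$ with consecutive distances at most one. By Jensen's inequality, the means of $v$ on consecutive unit balls differ by at most $C[v]_{p,B(z,CR)}$. The same quantity bounds the $L^p$ deviation of $v$ from its mean on the last ball.
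\end{proof}

\subsection{Adjoint operator}

Put $b(x)=\int\beta(x,y)\,d\mu(y)$. For a scalar function $q$ we have
\begin{equation}\label{e:adj}
\int q\,\cD v\,d\mu=\int v\cdot\cD^*q\,d\mu,\qquad \cD^*q(y)=\int q(x)\beta(x,y)\,d\mu(x)-q(y)b(y).
\end{equation}
We do not assume that $\cD^*$ annihilates constants. The following identity of Kato type records the bonds across which $q$ changes sign.

\begin{lmm}\label{l:kato}
Let $s=1$ where $q\ge0$ and $s=-1$ elsewhere. Then
$$
\cD^*|q|=s\,\cD^*q+2\gamma,\qquad \gamma(y)=\int_{\{x:\,s(x)\ne s(y)\}}|q(x)|\beta(x,y)\,d\mu(x).
$$
\end{lmm}

\begin{proof}
By \eqref{e:adj}, $\cD^*|q|(y)-s(y)\cD^*q(y)=\int|q(x)|(1-s(x)s(y))\beta(x,y)\,d\mu(x)$.
\end{proof}

\subsection{Representation by random walks}

Let $z$ be $M$-regular, with vector $n$. We call $e\in\RR^d$ \emph{admissible} if $|e-n|\le\theta/2$, and set
$$
P_ev(x)=v(x)+\tau\int(v(y)-v(x))\,e\cdot\beta(x,y)\,d\mu(y).
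$$
These operators are linked to the strain by the identity
\begin{equation}\label{e:harm}
P_e(u\cdot e)-u\cdot e=\tau\,e\cdot(\cE u)e.
\end{equation}

\begin{lmm}\label{l:walk}
Let $e$ be admissible, $x\in X$ and $B(x,N)\subset B(z,M)$. Then $P_e^N(x,\cdot)$ is a probability measure on $B(x,N)$ with mean $x+N\tau e$, and
\begin{equation}\label{e:comp}
c_0^NQ^N(x,\cdot)\le P_e^N(x,\cdot)\le Q^N(x,\cdot),\qquad \int|y-x-N\tau e|^2P_e^N(x,dy)\le N.
\end{equation}
Moreover, every $x\in X\cap B(z,M)$ satisfies $|b(x)|\ge1$ and
\begin{equation}\label{e:point}
|u(x)|\le C|\cE u(x)|+C\int_{B(x,1)}|u|\,d\mu.
\end{equation}
\end{lmm}

\begin{proof}
By (R1), $\frac\theta2|\beta|\le e\cdot\beta\le2|\beta|$, and by \eqref{A1}, $\tau e\cdot b\le\frac12$. Hence $P_e$ is a Markov kernel on $B(z,M)$ with $c_0Q\le P_e\le Q$. Each step has length at most one and, by \eqref{A2}, conditional mean $\tau e$. This gives \eqref{e:comp}, because martingale increments are orthogonal.

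From $e=\int(y-x)\,e\cdot\beta\,d\mu(y)$ we get $e\cdot b\ge|e|\ge\frac12$, and in particular $|b|\ge1$. Also,
$$(e\cdot b(x))\,u(x)\cdot e=\int(u(y)\cdot e)\,e\cdot\beta(x,y)\,d\mu(y)-e\cdot(\cE u(x))e.$$
As $e$ ranges over a ball of radius $\theta/2$, this proves \eqref{e:point}.
\end{proof}

By changing the drift we can guide a walk to a target.

\begin{lmm}\label{l:reach}
{\rm(i)} If $|e-n|\le\theta/4$, $x\in X$ and $B(x,N)\subset B(z,M)$, then
$$Q^N\big(x,B(x+N\tau e,r_0)\big)\ge r_0^{-2N}.$$
{\rm(ii)} For each $r\ge1$ there are an integer $N_r$ and $\kappa_r>0$ such that
$$P_n^{N_r}(x,X\setminus A)+P_n^{N_r}(x',A)\ge\kappa_r$$
for all Borel sets $A$ and all $x,x'\in X$ with $|x-x'|\le2r$ and $B(x,N_r)\cup B(x',N_r)\subset B(z,M)$.
\end{lmm}

\begin{proof}
(i) By induction it suffices to show that $Q(x,B(y+\tau e,r_0))\ge r_0^{-2}$ whenever $x\in X\cap B(z,M)$ and $|x-y|\le r_0$. The vector $e'=e-\theta(x-y)/(4r_0)$ is admissible. By \eqref{e:comp} and the choice of $r_0$,
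$$
\int|y'-y-\tau e|^2P_{e'}(x,dy')\le\Big(1-\frac{\tau\theta}{4r_0}\Big)^2|x-y|^2+1\le r_0^2-1.
$$
Chebyshev's inequality and $P_{e'}\le Q$ give the claim.

(ii) Choose $N$ with $N\tau\theta\ge8r$. By (i), both $Q^N(x,\cdot)$ and $Q^N(x',\cdot)$ give mass at least $r_0^{-2N}$ to $B(x+N\tau n,r_0)\cap B(z,M)$. For any two points $y,y'$ of $X$ in this set, (R2) gives $Q^m(y,X\setminus A)+Q^m(y',A)\ge\kappa$. We may therefore take $N_r=N+m$ and $\kappa_r=c_0^{N_r}r_0^{-2N}\kappa$.
\end{proof}

\subsection{Decay estimates}\label{s:decay}

The next proposition takes the place of a lower bound for the Fourier symbol. It says that a displacement with small strain is much closer to a rigid motion on a ball than it is on a larger one. Define
$$
\|u\|_{z,R}=\sup_{x\in X\cap B(z,R)}\int_{B(x,1)}|u|\,d\mu,\qquad \cX(z,R)=\inf_{\rho\in\cR}\|u-\rho\|_{z,R}.
$$

\begin{prpstn}\label{p:decay}
There is a constant $K\ge2$ with the following property. For each $\varepsilon>0$ there is $R_\varepsilon$ such that, if $R\ge R_\varepsilon$ and $z$ is $KR$-regular, then every $u\in L^1(\mu)^d$ satisfies
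$$
\cX(z,R)\le\varepsilon\,\cX(z,KR)+C_{\varepsilon,R}\int_{B(z,KR)}|\cE u|\,d\mu.
$$
\end{prpstn}

\begin{proof}
Take $z=0$ and write $B_R=B(0,R)$. Let $\mathcal C$ be the open cone $\{te:t>0,\ |e-n|<\theta/4\}$. Fix affinely independent points $a_0,\dots,a_d$ such that
\begin{equation}\label{e:truss}
a_j-a_i\in\mathcal C\quad(i<j),\qquad a_j-\xi\in\mathcal C\quad(|\xi|\le2).
\end{equation}
A small perturbation of the points $10(j+1)n/\theta$ will do, and up to a rotation it depends only on $d$ and $\theta$. Put $K'=3+\max_j|a_j|$ and $K=K'+4K'/\tau$.

By homogeneity, and after subtracting a rigid motion, it suffices to find for each large $R$ a number $\sigma\in(0,1)$ such that
\begin{equation}\label{e:norm}
\|u\|_{0,KR}\le1,\qquad \int_{B_{KR}}|\cE u|\,d\mu\le\sigma^2
\end{equation}
imply $\cX(0,R)\le\varepsilon$. The parameter $\sigma$ is chosen last. We write $o(1)$ for quantities that tend to zero with $\sigma$ when the other parameters are fixed, uniformly in $u$, $\mu$, $\beta$ and the points and directions involved.

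Split $X\cap B_{KR}$ into the set $S$ where $|\cE u|>\sigma$ and the rest, $Y$. By \eqref{e:norm} and \eqref{e:point},
$$
\mu(S)\le\sigma,\qquad \int_S|u|\,d\mu\le C\sigma,\qquad |u|\le V/2\ \text{ on }Y,
$$
where $V\le C$. Let $\tilde u=u\chi_Y$. Then $\cE\tilde u$ is bounded, and $|\cE\tilde u|\le C\sigma$ on $Y\cap B_{KR-1}$. Also $P_e\chi_S\le\chi_S+\Lambda\sigma$ on $B_{KR}$. Summing \eqref{e:harm} along the walk, we obtain
\begin{equation}\label{e:mv}
P_e^N(x,X\setminus Y)=o(1),\qquad P_e^N(\tilde u\cdot e)(x)=u(x)\cdot e+o(1)
\end{equation}
for admissible $e$ and $x\in Y$ with $B(x,N)\subset B_{KR}$. By \eqref{e:comp} and Chebyshev's inequality it follows that, for such $x$ and small $\sigma$,
\begin{equation}\label{e:dense}
Y\cap B(x,N)\cap B(x+N\tau e,2\sqrt N)\ne\emptyset.
\end{equation}
Fix $\eta\in(0,1)$. In Steps 1 and 2 we also fix $e$ with $|e-n|\le\theta/4$ and put $v=\tilde u\cdot e$, so that $|v|\le V$.

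\smallskip
\emph{Step 1: near every point there is a large ball on which $v$ is almost constant.} We claim that for each $D\ge1$ there is $T_0$, independent of $R$ and $e$, with the following property. If $x_0\in Y$ and $B(x_0,T_0)\subset B_{KR}$, then there are $y_0\in B(x_0,T_0)$ and $\bar v\in[-V,V]$ such that
\begin{equation}\label{e:plateau}
|v-\bar v|\le\eta+o(1)\quad\text{on }Y\cap B(y_0,D).
\end{equation}
Put $\kappa_0=c_0^m\kappa$. Choose, in this order, integers $J$ and $N$ and a number $\eta'>0$ such that
$$
2V(1-\kappa_0)^J\le\eta/2,\qquad N\tau\theta/4\ge D+Jm,\qquad 2\eta'c_0^{-L}r_0^{2N}\le\kappa_0\eta/2,
$$
where $L=N+m$. Let $T_0=(2V/\eta'+1)L$.

The numbers $v_i=\sup_{Y\cap B(x_0,iL)}v$ are nondecreasing and lie in $[-V,V]$. So $v_{i+1}-v_i\le\eta'$ for some $0\le i\le2V/\eta'$. Choose $\bar x\in Y\cap B(x_0,iL)$ with $v(\bar x)\ge v_i-\eta'$, and set
$$\bar v=v_{i+1},\qquad w=|\bar v-v|,\qquad y_0=\bar x+N\tau n.$$
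Since $w=\bar v-v$ on $Y\cap B(\bar x,L)$, \eqref{e:mv} gives
\begin{equation}\label{e:wh}
P_e^kw(y)=w(y)+o(1)\qquad\text{if }y\in Y\text{ and }B(y,k)\subset B(\bar x,L).
\end{equation}
As $w(\bar x)\le2\eta'$, we conclude from \eqref{e:comp} that $Q^Lw(\bar x)\le2\eta'c_0^{-L}+o(1)$.

Now let $y\in Y\cap B(y_0,D+Jm)$. Then $B(y,m)\subset B(\bar x,L)$, and Lemma \ref{l:reach}(i) gives $Q^N(\bar x,B(y,r_0))\ge r_0^{-2N}$. Hence some $x'\in X\cap B(y,r_0)\cap B(\bar x,N)$ satisfies
$$Q^mw(x')\le r_0^{2N}Q^Lw(\bar x)\le\kappa_0\eta/2+o(1).$$
By (R2) and \eqref{e:comp}, $P_e^m(y,\cdot)$ is the sum of a measure of mass $\kappa_0$ dominated by $Q^m(x',\cdot)$ and a nonnegative measure of mass $1-\kappa_0$. So \eqref{e:wh} and \eqref{e:mv} give
$$
w(y)\le\kappa_0\eta/2+(1-\kappa_0)\sup_{Y\cap B(y,m)}w+o(1).
$$
Iterating this $J$ times and using $w\le2V$ proves \eqref{e:plateau}.

\smallskip
\emph{Step 2: continuity on the scale $R$.} We steer walks into the ball found in Step 1. Let $A=8V/(\tau\theta)$. For an integer $T\ge1$, consider the statement
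$$
\mathsf B(y,T,a):\qquad |v(x)-\bar v|\le a+A|x-y|/T\quad\text{for all }x\in Y.
$$
We claim that, if $y'=y-2T\tau e$ and $B(y',3T)\subset B_{KR}$, then
\begin{equation}\label{e:steer}
\mathsf B(y,T,a)\ \Longrightarrow\ \mathsf B\big(y',2T,a+2AT^{-1/2}+o(1)\big).
\end{equation}
At points with $|x-y'|\ge T\tau\theta/2$ there is nothing to prove, since $A|x-y'|/(2T)\ge2V$. At any other $x\in Y$, the vector $e'=e+(y'-x)/(2T\tau)$ is admissible, and $x+2T\tau e'=y$. Moreover $|\tilde u\cdot e'-v|\le V|e'-e|/2$ everywhere. Applying \eqref{e:mv} and \eqref{e:comp} to $e'$, we find
$$
|v(x)-\bar v|\le P_{e'}^{2T}|v-\bar v|(x)+V|e'-e|+o(1)\le a+\frac{A\sqrt{2T}}T+\frac{A|x-y'|}{2T}+o(1).
$$
This proves \eqref{e:steer}.

Choose $j$ with $A2^{-j/2}\le\eta$, and let $T_0$ be given by Step 1 for $D=2^j$. Take $R$ so large that $T_0+2^{j+1}+4\sqrt R\le\eta R$, and choose $k$ with $R\le2^k<2R$. Let $x\in Y\cap B_{K'R}$. By \eqref{e:dense} there is $x_0\in Y\cap B(x,4R)$ within distance $4\sqrt R$ of $x+2^{k+1}\tau e$. Since $A\ge2V$, Step 1 at $x_0$ gives $\mathsf B(y_0,2^j,\eta+o(1))$.

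We apply \eqref{e:steer} with $T=2^j,\dots,2^{k-1}$. All the balls involved lie in $B(x,10R)\subset B_{KR}$, and the errors $2AT^{-1/2}$ sum to at most $7\eta$. The result is $\mathsf B(y^*,2^k,8\eta+o(1))$, where
$$y^*=y_0-(2^{k+1}-2^{j+1})\tau e,\qquad |y^*-x|\le\eta R.$$
We use this bound at $x$ and at a second point $x'$. Since $e\in B(n,\theta/4)$ was arbitrary, we obtain for small $\sigma$
\begin{equation}\label{e:equi}
|u(x')-u(x)|\le C\eta+C|x'-x|/R\qquad\text{for }x\in Y\cap B_{K'R},\ x'\in Y.
\end{equation}

\smallskip
\emph{Step 3: a rigid truss.} Let $x,y\in Y\cap B_{K'R}$, and suppose that $y-x=N\tau e$ for some integer $N\ge1$ and admissible $e$. Then $N\le4K'R/\tau$, so that $B(x,N)\subset B_{KR}$. By \eqref{e:mv}, \eqref{e:equi} and \eqref{e:comp},
$$
|(u(y)-u(x))\cdot e|\le2\int|u(y)-\tilde u(x')|\,P_e^N(x,dx')+o(1)\le C\eta+C\sqrt N/R+o(1).
$$
For small $\sigma$ it follows that
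\begin{equation}\label{e:bar}
|(u(y)-u(x))\cdot(y-x)|\le C\eta R.
\end{equation}
If $R$ is large, any vector $R\xi$ with $\xi$ in a fixed compact subset of $\mathcal C$ has the form $N\tau e$ required here.

By \eqref{A1}, $Y\cap B_1$ is not empty. Starting from one of its points, \eqref{e:truss} and \eqref{e:dense} provide $y_0,\dots,y_d\in Y\cap B_{K'R}$ with $|y_j-Ra_j|\le C\sqrt R$. For large $R$, \eqref{e:bar} applies to all edges of this nondegenerate simplex. Let $\ell$ be the affine interpolant of $u$ at its vertices. By polarization, $|\sym\nabla\ell|\le C\eta/R$. Hence some $\rho\in\cR$ satisfies $|u(y_j)-\rho(y_j)|\le C\eta$ for all $j$, and $|\rho|\le C$ on $B_{2R}$.

If $x\in Y\cap B_{2R}$, then \eqref{e:bar} also applies to each pair $(x,y_j)$. Its left side does not change when $\rho$ is subtracted from $u$, so $|(u-\rho)(x)\cdot(y_j-x)|\le C\eta R$ for all $j$. Taking differences in $j$ gives $|(u-\rho)(x)|\le C\eta$. The set $S\cap B_{2R}$ contributes at most $C\sigma$ to the integral of $|u-\rho|$. Thus $\cX(0,R)\le C(\eta+\sigma)$, with $C$ independent of $\eta$ and $R$. We finish by choosing $\eta$, then $R$, and then $\sigma$.
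\end{proof}

\subsection{Nonlocal Korn inequality}

We use the classical Korn inequality on bounded connected Lipschitz domains (see, e.g., \cite{drs}): for $1<p<\infty$ and $v\in W^{1,p}(\Omega)^d$,
\begin{equation}\label{e:ckorn}
\inf_{\rho\in\cR}\|v-\rho\|_{W^{1,p}(\Omega)}\le C\|\sym\nabla v\|_{L^p(\Omega)}.
\end{equation}

\begin{thrm}\label{t:korn}
Assume \eqref{A1} and \eqref{A2}, and let $1<p<\infty$. There are $M$ and $C$, depending only on $\Omega,p,\Lambda,\theta,\kappa,m$, such that
$$
\inf_{\rho\in\cR}\big(\|u-\rho\|_p+[u-\rho]_p\big)\le C\|\cE u\|_p
$$
for every $u\in L^p(\mu)^d$ that agrees with a rigid motion on $B(z,6\delta)$ whenever $z\in\overline\Omega$ is not $M$-regular.
\end{thrm}

If all points are regular there is no restriction on $u$. The exceptional points allow for clamped regions, in which the kernel needs no orientation.

\begin{proof}
We work in rescaled units. Let $\{z_i\}$ be a maximal $1$-separated subset of $\overline\Omega_1$. Let $\{\varphi_i\}$ be a nonnegative partition of unity on $\overline\Omega_1$, with $\varphi_i$ supported in $B(z_i,2)$ and $|\nabla\varphi_i|\le C$. Choose $\rho_i\in\cR$ to minimize
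$$N_i=\|u-\rho_i\|_{L^p(B(z_i,6);\mu)},$$
and put $\bar u=\sum_i\varphi_i\rho_i$. Write $j\sim i$ if $|z_i-z_j|\le4$. Lemma \ref{l:elem}(ii), applied to $\rho_i-\rho_j$ on $B(z_j,2)$, gives
\begin{equation}\label{e:glue}
|\bar u-\rho_i|+|\nabla\bar u-\nabla\rho_i|\le C\sum_{j\sim i}N_j\quad\text{on }\Omega_1\cap B(z_i,1).
\end{equation}
In particular $\int_{\Omega_1}|\sym\nabla\bar u|^p\le C\sum N_i^p$. By \eqref{e:ckorn}, after subtracting one rigid motion from $u$, $\bar u$ and all the $\rho_i$, we have
$$\int_{\Omega_1}\big(\delta^p|\bar u|^p+|\nabla\bar u|^p\big)dx\le C\sum_iN_i^p.$$
By \eqref{e:glue}, the same bound holds for $\sum_i(\delta^p|\rho_i(z_i)|^p+|\nabla\rho_i|^p)$. Every pair of points in the definition of $[u]_p$ lies in some $B(z_i,6)$. Therefore
\begin{equation}\label{e:k1}
\delta^p\|u\|_p^p+[u]_p^p\le C\sum_iN_i^p.
\end{equation}

It remains to bound the $N_i$. Take $\varepsilon=K^{-d-2}$ in Proposition \ref{p:decay}, fix $R\ge\max(R_\varepsilon,6)$, and let $M=K^kR$ with $k$ to be chosen. If $z_i$ is not $M$-regular, then $N_i=0$. Otherwise \eqref{e:point}, followed by $k$ applications of the proposition, gives
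$$
N_i\le C\cX(z_i,R)+C\|\cE u\|_{L^p(B(z_i,6);\mu)}\le C\varepsilon^k\cX(z_i,M)+C_k\|\cE u\|_{L^p(B(z_i,M);\mu)}.
$$
By Lemma \ref{l:elem}(iii), $\cX(z_i,M)\le CM[u]_{p,B(z_i,CM)}$. No point lies in more than $CM^d$ of the balls $B(z_i,CM)$. Since $(d+2)p\ge p+d+1$, we get
$$
\sum_iN_i^p\le C\varepsilon^{kp}M^{p+d}[u]_p^p+C_k\|\cE u\|_p^p\le CR^{p+d}K^{-k}[u]_p^p+C_k\|\cE u\|_p^p.
$$
For large $k$ the first term on the right, which is finite, is absorbed into the left side of \eqref{e:k1}. Returning to the original units proves the theorem.
\end{proof}

\begin{rmrk}\label{r:sharp}
Neither $\theta>0$ nor (R2) can be dropped. On the lattice $h\mathbb Z^2$ with $\delta=2h$, a forward difference in $x_1$ and a central difference in $x_2$ satisfy (R2), and (R1) with $\theta=0$. Forward differences of step $2h$ in both variables satisfy (R1) but not (R2). In both cases, if $0\ne\psi\in C_c^\infty(\Omega)^2$, the field $u=(-1)^{x_2/h}\psi$ has bounded nonlocal gradient, while $\inf_\rho[u-\rho]_p$ is of order $1/h$.
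\end{rmrk}

\subsection{Nonlocal inf-sup condition}\label{s:infsup}

The same hypotheses exclude spurious pressures. The pressure is defined at the same points as the displacement.

\begin{thrm}\label{t:infsup}
Assume \eqref{A1} and \eqref{A2}. There are $M$ and $C$, depending only on $\Omega,\Lambda,\theta,\kappa,m$, such that
$$
\|q\|_2\le C\sup\Big\{\int q\,\cD v\,d\mu:\ v\in L^2(\mu)^d,\ [v]_2\le1\Big\}
$$
for every $q\in L^2(\mu)$ that vanishes at all points of $X$ that are not $M$-regular.
\end{thrm}

\begin{proof}
We work in rescaled units. Denote the supremum by $\mathsf S$, put $f=\cD^*q$, and let $s$ and $\gamma$ be as in Lemma \ref{l:kato}. Since $[v]_2\le C\|v\|_2$, we have $\|f\|_2\le C\mathsf S$. We use parameters $r\ge4$ and $R\ge2r+2N_r$, with $N_r$ from Lemma \ref{l:reach}, and take $M=20R$.

Let $\phi\ge0$ be an even mollifier supported in $B(0,1)$ and positive on $B(0,\frac12)$, and let $\phi_r=r^{-d}\phi(\cdot/r)$. Define functions on $\RR^d$ by
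$$
\bar q=\phi_r*(q\mu),\qquad a=\phi_r*(|q|\mu),\qquad H=a-|\bar q|.
$$
Thus $0\le H\le a$, and $H$ measures the cancellation in $q$ on the scale $r$. We write $\|\cdot\|$ for the norm of $L^2(\RR^d)$. Because $|b|\ge1$ where $q\ne0$, \eqref{e:adj} gives $|q(y)|\le|f(y)|+C\int_{B(y,1)}|q|\,d\mu$. The last integral is at most $C_r\inf_{B(y,1)}a$, so
\begin{equation}\label{e:i0}
\|q\|_2\le C\mathsf S+C_r\|a\|.
\end{equation}
The kernel $k_r(x)=(r+|x|)^{-d-1}$ has integral $C/r$ and satisfies $k_r\le Ck_r*\phi_r$. Hence
\begin{equation}\label{e:kr}
\|k_r*(|q|\mu)\|\le C\|a\|/r.
\end{equation}

\emph{Step 1: the average $\bar q$.} Let $w=\nabla\Delta^{-1}\bar q$, so that $\dv w=\bar q$ and $\|\nabla w\|=\|\bar q\|$. The field $v=\phi_r*w$ satisfies
$$r^{-1}\sup_{B(x,3)}|\nabla v|+\sup_{B(x,1)}|\nabla^2v|\le C(k_r*|\nabla w|)(x).$$
The right side varies by at most a constant factor on unit balls. So $[v]_2\le C\|\bar q\|$ and $|\cD v-\dv v|\le Ck_r*|\nabla w|$. As $\int q\dv v\,d\mu=\|\bar q\|^2$, we deduce from \eqref{e:kr} that
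\begin{equation}\label{e:i1}
\|\bar q\|\le C\mathsf S+C\|a\|/r.
\end{equation}

In Steps 2 and 3 we prove pointwise bounds at $z\in\RR^d$. They are trivial if $q=0$ on $B(z,r)$. Otherwise $B(z,19R)$ lies in the ball of radius $M$ about a regular point, whose vector we call $n$.

\smallskip
\emph{Step 2: cancellation forces sign changes across bonds.} Write $P=P_n$, $N=N_r$ and $t=\min_\pm\int_{B(z,r)}q_\pm\,d\mu$, where $q_\pm$ are the positive and negative parts of $q$. Then $H(z)\le Ct$. Let $\chi_\pm$ be the indicator of $B(z,r+N)\cap\{s=\mp1\}$. We have $q_\pm\chi_\pm=0$, whereas Lemma \ref{l:reach}(ii) gives
$$\sum_\pm\int q_\pm P^N\chi_\pm\,d\mu\ge\kappa_rt.$$
For $k\le N$, the functions $P^k\chi_\pm$ take values in $[0,1]$ and vanish outside $B(z,r+2N)$. Moreover
$$\int q_\pm(P^{k+1}\chi_\pm-P^k\chi_\pm)\,d\mu=\tau\int(n\cdot\cD^*q_\pm)P^k\chi_\pm\,d\mu,$$
and $|\cD^*q_\pm|\le|f|+|\gamma|$ by Lemma \ref{l:kato}. Summing over $k<N$, we obtain
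\begin{equation}\label{e:i2}
H(z)\le C_r\int_{B(z,r+2N_r)}(|f|+|\gamma|)\,d\mu.
\end{equation}

\emph{Step 3: a mean value inequality.} Testing Lemma \ref{l:kato} with a vector field $\Psi$ gives
\begin{equation}\label{e:test}
2\int\Psi\cdot\gamma\,d\mu=\int|q|\,\cD\Psi\,d\mu-\int s\,\Psi\cdot f\,d\mu.
\end{equation}
Take $z=0$. Let $g\ge0$ be a smooth function on the unit sphere, with integral one, supported in the admissible directions. The field $\Psi_0(x)=-x|x|^{-d}g(-x/|x|)$ has as divergence minus the Dirac mass at $0$. Set $\Psi=\psi(\cdot/R)\,(\phi_r*\Psi_0)$, where $\psi\ge0$ is a smooth cutoff equal to one on $B(0,1)$ and supported in $B(0,2)$. Then
$$
|\Psi|\le C,\qquad |\nabla^2\Psi|\le Ck_r,\qquad |\dv\Psi+\phi_r|\le CR^{-d}\chi_{B(0,2R)}.
$$
The values of $\Psi$ are nonnegative combinations of admissible vectors, so $\Psi\cdot\gamma\ge0$ by (R1). Thus \eqref{e:test} and Lemma \ref{l:elem}(i) yield
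\begin{equation}\label{e:i3}
a(z)\le CR^{-d}\int_{B(z,2R)}|q|\,d\mu+C\,(k_r*(|q|\mu))(z)+C\int_{B(z,2R)}|f|\,d\mu.
\end{equation}

\emph{Step 4: sign changes are rare.} Suppose that $q(x)\ne0$, and let $n$ be the vector of the regular point $x$. Use \eqref{e:test} with $\Psi=\psi n$, where $0\le\psi\le1$, $\psi=1$ on $B(x,3R)$, $\psi=0$ outside $B(x,4R)$ and $|\nabla\psi|\le2/R$. Since $n\cdot\gamma\ge\theta|\gamma|$ on $B(x,4R)$,
$$
\int_{B(x,3R)}|\gamma|\,d\mu\le C\int_{B(x,5R)}\big(|f|+|q|/R\big)\,d\mu.
$$
By \eqref{e:i2}, the integral $\int_{B(x,2R)}H\,dz$ obeys the same bound with a constant $C_r$. By \eqref{A1} and Schur's test, the operator $v\mapsto R^{-d}\int_{B(\cdot,5R)}v\,d\mu$ is bounded from $L^2(\mu)$ to both $L^2(\mu)$ and $L^2(\RR^d)$, uniformly in $R$. We multiply \eqref{e:i3} by $H(z)$, integrate, and apply Fubini's theorem to the first term:
$$
\|H\|^2\le\int Ha\,dz\le C_r\|q\|_2\big(\mathsf S+\|q\|_2/R\big)+C\|H\|\big(\|a\|/r+R^d\mathsf S\big).
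$$
With \eqref{e:i1} and Young's inequality, this gives
$$
\|a\|\le\|\bar q\|+\|H\|\le C\|a\|/r+C_rR^{-1/2}\|q\|_2+C_{r,R}\mathsf S.
$$
Fix $r$ so that the first term on the right is absorbed. Then insert the result in \eqref{e:i0} and fix $R$ large.
\end{proof}

\subsection{Orientation dependence}

The correspondence gradient of \cite{sewxa} is built from an influence function $\omega\ge0$ and its shape tensor:
\begin{equation}\label{e:sill}
\beta(x,y)=\omega(x,y)\mathbf K(x)^{-1}(y-x),\qquad \mathbf K(x)=\int\omega(x,y)\,(y-x)\otimes(y-x)\,d\mu(y).
\end{equation}
It satisfies \eqref{A2} up to the boundary. On a free body its orientation cannot in general be continuous.

\begin{prpstn}\label{p:brouwer}
Let $\Omega$ be convex and let $\mu$ be Lebesgue measure. Suppose that $\omega\ge0$ is bounded, that $x\mapsto\omega(x,\cdot)$ is continuous from $\overline\Omega$ to $L^1(\Omega)$, and that $\mathbf K$ is invertible on $\overline\Omega$. Then there are fields $u_k$ with $\inf_{\rho\in\cR}\|u_k-\rho\|_2\to1$ and $\|\cG u_k\|_2\to0$.
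\end{prpstn}

\begin{proof}
The centroid $\int\omega(x,y)y\,dy/\int\omega(x,y)\,dy$ is a continuous map of $\overline\Omega$ to itself. By Brouwer's theorem it has a fixed point $x_0$, and there the continuous field $b$ vanishes. Let $D_k=\Omega\cap B(x_0,1/k)$ and $u_k=|D_k|^{-1/2}\chi_{D_k}e$, where $|e|=1$. Then $u_k\rightharpoonup0$, $\|u_k\|_2=1$, and $\|\cG u_k\|_2\le C_\omega|D_k|^{1/2}+\sup_{D_k}|b|\to0$.
\end{proof}

One singular point is enough for any body.

\begin{lmm}\label{l:field}
There are $x_*\in\Omega$, $\alpha\in(0,\pi/2)$, $\delta_0>0$ and a unit vector field $n(x)$ on $\overline\Omega$ such that
\begin{gather}
|n(x)-n(y)|\le C|x-y|/|x-x_*|,\label{e:nlip}\\
x+\xi\in\Omega\quad\text{if }x\in\overline\Omega,\ \ 0<|\xi|\le\delta_0,\ \ \xi\cdot n(x)\ge|\xi|\cos\alpha.\label{e:inward}
\end{gather}
\end{lmm}

\begin{proof}
Call $e$ inward at $x\in\overline\Omega$ if $x'+te'\in\Omega$ for all $x'\in\overline\Omega$ near $x$, all $e'$ near $e$ and all small $t>0$. This condition is open in $(x,e)$. The inward vectors at $x$ form a convex cone, which is nonempty because $\Omega$ is Lipschitz, and which does not contain $0$ if $x\in\partial\Omega$. A partition of unity gives a smooth inward field. After a perturbation away from $\partial\Omega$ it has finitely many zeros. Pushing it forward by a compactly supported diffeomorphism of the connected set $\Omega$, we move them into the interior of a ball $B(x_*,t)\subset\Omega$. We normalize the field outside this ball and extend it to be constant along the radii, with any unit value at $x_*$. Then \eqref{e:nlip} holds, and \eqref{e:inward} follows from the compactness of $\partial\Omega$.
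\end{proof}

\section{Applications of the nonlocal gradient operators}

We fix $x_*$, $\alpha$ and $n(x)$ as in Lemma \ref{l:field}. From now on $\mu$ is the image of Lebesgue measure under a Borel map $T:\Omega\to X\subset\Omega$ with $|Tx-x|\le h$. The continuum model has $T=\mathrm{id}$ and $h=0$. In a particle model, $T$ sends each cell of a partition of $\Omega$ to its particle. Constants in this section are independent of $\delta$, $h$ and the particle positions.

\subsection{Correspondence gradient with sector neighborhoods}

Let $w$ be Lipschitz on $[0,1]$ and positive on $[0,1)$. The \emph{sector gradient} is given by \eqref{e:sill} with
$$
\omega(x,y)=w(|y-x|/\delta)\,\chi_{\{|y-x|\le\delta,\ (y-x)\cdot n(x)\ge|y-x|\cos\alpha\}}.
$$
Put $s_0=\frac18\sin\alpha$.

\begin{lmm}\label{l:sector}
There are $c_1\in(0,s_0/10]$ and $\Lambda,\theta,\kappa,m$ with the following property. For each $M$ there is $L\ge7$ such that, if $\delta$ is small and $h\le c_1\delta$, the sector gradient satisfies \eqref{A1} and \eqref{A2}, and every $z\in\overline\Omega\setminus B(x_*,(L-6)\delta)$ is $M$-regular.
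\end{lmm}

\begin{proof}
By \eqref{e:inward} the sectors lie in $\overline\Omega$. The $h$-neighborhood of the boundary of a sector has volume at most $Ch\delta^{d-1}$. By axial symmetry, therefore,
\begin{equation}\label{e:K}
\delta^{-d-2}\mathbf K(x)=k_1\,n(x)\otimes n(x)+k_2\big(I_d-n(x)\otimes n(x)\big)+O(h/\delta)
\end{equation}
with constants $k_1,k_2>0$. For small $c_1$ this gives \eqref{A1}, \eqref{A2} and $n(x)\cdot\beta(x,y)\ge2\theta|\beta(x,y)|$ for some $\theta>0$.

Let $n=n(z)$. Given any $M'$, \eqref{e:nlip} allows us to choose $L$ so that $|n(x)-n|\le\min(\theta,s_0)$ on $B(z,M'\delta)$. We take $M'$ to exceed $M$ by enough that this ball contains all the paths used below. Then (R1) holds. For $x\in\overline\Omega\cap B(z,M'\delta)$ we also have
\begin{equation}\label{e:cone}
x+te\in\Omega\qquad\text{if }|e-n|\le2s_0\text{ and }0<t\le\delta_0/2,
\end{equation}
and, if $x\in X$, then $|\beta(x,y)|\ge c\delta^{-d-1}$ for $y\in X\cap B(x+\delta n/2,s_0\delta)$.

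Let $D_k(x)=B(x+k\delta n/2,(k+1)s_0\delta/2)$, which lies in $\Omega$ by \eqref{e:cone} when $k\delta\le\delta_0$. If $y\in D_{k+1}(x)$, then $B(y-\delta n/2,s_0\delta)\cap D_k(x)$ contains a ball of radius $s_0\delta/4$, whose $\mu$-measure is at least $c\delta^d$. By induction, $Q^k(x,\cdot)\ge c^k\delta^{-d}\mu$ on $D_k(x)$. If $m\ge4r_0/s_0+1$ and $|x-x'|\le2r_0\delta$, then $D_m(x)\cap D_m(x')$ contains a ball of radius $s_0\delta$. This proves (R2).
\end{proof}

\subsection{A Voronoi gradient on point clouds}

Our error bound for the sector gradient will tend to zero only if $h/\delta\to0$. We now construct a gradient that converges with a bounded number of neighbors. Let $X=\{x_i\}\subset\Omega$ be any finite set with
$$
\dist(z,X)\le h\quad(z\in\overline\Omega),\qquad |x_i-x_j|\ge\varsigma h\quad(i\ne j),
$$
where $\varsigma\in(0,1]$ is fixed. Let $T$ map each point to a nearest particle. Then $\mu(\{x_i\})=|V_i|\simeq h^d$, where $V_i\subset B(x_i,h)$ is the Voronoi cell of $x_i$ in $\Omega$. Let $F_{ij}$ be the common face of $V_i$ and $V_j$, and $c_{ij}$ its centroid.

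Put $\delta=h/c_1$, and call $x_i$ \emph{interior} if $\dist(x_i,\partial\Omega)>2h$. The \emph{Voronoi gradient} is defined at interior particles by
\begin{equation}\label{e:vor}
\cG u(x_i)=\frac1{|V_i|}\sum_{j}\frac{|F_{ij}|}{|x_j-x_i|}\,(u(x_j)-u(x_i))\otimes\big(c_{ij}-x_i+2h\,n(x_i)\big),
\end{equation}
and it equals the sector gradient at the other particles. Without the shift $2h\,n(x_i)$, formula \eqref{e:vor} is the finite volume gradient of \cite{egh}, which on a cubic lattice is the unstable central difference. The shift is a discrete form of the modification proposed in \cite{ld}. No matching is needed between the two formulas, because our theorems allow rough kernels.

\begin{lmm}\label{l:vor}
The conclusions of Lemma \ref{l:sector} hold for the Voronoi gradient, with constants that also depend on $\varsigma$.
\end{lmm}

\begin{proof}
The bounds \eqref{A1} follow from $|V_i|\simeq h^d$ and $|F_{ij}|\le Ch^{d-1}$. The outer normal of $V_i$ on $F_{ij}$ is $\nu_{ij}=(x_j-x_i)/|x_j-x_i|$. For an interior particle and any $a\in\RR^d$, the divergence theorem gives $\sum_j|F_{ij}|\nu_{ij}\otimes(c_{ij}-a)=|V_i|I_d$. This is \eqref{A2}. The last factor in \eqref{e:vor} has length at most $3h$, and its component along $n(x_i)$ is at least $h$. So (R1) follows as before.

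For (R2) we work near $z$, where \eqref{e:cone} holds. Call a bond strong if $Q(x_i,\{x_j\})\ge c$. Consider two particles $x_i,x_j$ at distance at most $C\delta$, and the tube of segments from $x_i+\xi$ to $x_j+\xi$ with $|\xi|<\varsigma h/2$ and $\xi\perp x_j-x_i$. Suppose that the tube lies in $\Omega$. It meets boundedly many faces, so for small $c$ the faces of area less than $ch^{d-1}$ meet fewer than half of the segments. A generic remaining segment gives a chain of boundedly many cells from $V_i$ to $V_j$, whose consecutive common faces have area at least $ch^{d-1}$. Each bond of this chain that starts at an interior particle is strong.

Call a particle deep if its distance from $\partial\Omega$ is at least $5h$. For any $x_i$, a particle $x_j$ nearest to $x_i+\delta n/2$ is deep, by \eqref{e:cone} and $s_0\delta\ge10h$. If $x_i$ is not interior, its bond to $x_j$ is strong. If $x_i$ is interior, the tube from $x_i$ to $x_j$ lies in $\Omega$ by \eqref{e:cone}, and we follow the chain until it reaches $x_j$ or a particle that is not interior. So every particle leads to a deep one by boundedly many strong bonds.

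Finally, let $x,x'$ be deep particles at distance at most $C\delta$. Choose a particle $y$ nearest to $x+C'\delta n$, with $C'$ so large that $y-x$ and $y-x'$ both have the form $te$ in \eqref{e:cone}. The open $5h$-neighborhoods of the segments $[x,y]$ and $[x',y]$ then lie in $\Omega$. The two chains consist of interior particles, so $x$ and $x'$ both lead to $y$ by boundedly many strong bonds. Since $Q$ dominates the identity, (R2) follows.
\end{proof}

\subsection{Integration by parts}

To compare with the local problem we need a reconstruction. Take $z_i$ and $\varphi_i$ from the proof of Theorem \ref{t:korn}, in the original units. Set $\cI v=\sum_i\varphi_i\ell_i$, where $\ell_i$ is the best affine approximation of $v$ in $L^2(B(z_i,6\delta);\mu)$. The operator $\cI$ is linear and reproduces affine functions. Lemma \ref{l:elem}(ii), combined with Lemma \ref{l:elem}(iii) or with Taylor's formula, gives
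\begin{equation}\label{e:I}
\|\nabla\cI v\|_{L^2(\Omega)}+\delta^{-1}\|\cI v-v\circ T\|_{L^2(\Omega)}\le C[v]_2,\qquad \|\cI v-v\|_{H^1(\Omega)}\le C\delta\|v\|_{C^2(\RR^d)}.
\end{equation}
We put
$$
\epsilon=\delta^{1/2}+(h/\delta)^{1/2}\ \text{ for the sector gradient},\qquad \epsilon=h^{1/2}\ \text{ for the Voronoi gradient}.
$$

\begin{lmm}\label{l:ibp}
For scalar functions $\varphi\in C^1(\RR^d)$ and $v\in L^2(\mu)$,
$$
\Big|\int\varphi\,\cG v\,d\mu-\int_\Omega\varphi\,\nabla\cI v\,dx\Big|\le C\epsilon\|\varphi\|_{C^1}[v]_2.
$$
\end{lmm}

\begin{proof}
Assume that $\|\varphi\|_{C^1}\le1$ and $[v]_2\le1$. Let $\Sigma=\partial\Omega\cup\{x_*\}$ and $\Gamma=(\delta+\dist(\cdot,\Sigma))^{-1}$, so that $\|\Gamma\|_{L^2(\Omega)}\le C\delta^{-1/2}$. Cut off $\varphi$ to a function $\psi$ supported in $\Omega$, which vanishes within $4\delta$ of $\Sigma$ and equals $\varphi$ at the points of $\Omega$ farther than $5\delta$ from $\Sigma$. The modified layer has measure $O(\delta)$, so both integrals change by $O(\delta^{1/2})$. We may assume that $|\nabla\psi|\le C\Gamma$. By \eqref{e:nlip},
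\begin{equation}\label{e:slow}
|\psi(x)-\psi(y)|+|\psi(x)|\,|n(x)-n(y)|\le C\delta\,\Gamma(y)\qquad\text{if }|x-y|\le\delta.
\end{equation}

\emph{Sector gradient.} Let $\beta^0$ and $\cG^0$ be the sector kernel and gradient for Lebesgue measure. By \eqref{e:K}, for each $x$ the difference $\psi(Tx)\beta(Tx,Ty)-\psi(x)\beta^0(x,y)$ is $O(h\delta^{-d-2})$, except for $y$ in a set of volume $O(h\delta^{d-1})$, where it is $O(\delta^{-d-1})$. It vanishes unless $|Tx-Ty|\le3\delta$. The Cauchy--Schwarz inequality gives
$$\int\psi\,\cG v\,d\mu=\int\psi\,\cG^0(v\circ T)\,dx+O\big((h/\delta)^{1/2}\big).$$
Let $\Phi(x,\xi)=\psi(x)\beta^0(x,x+\xi)$ and $\Phi_t(y,\xi)=\Phi(y-t\xi,\xi)-\Phi(y,\xi)$. By \eqref{e:slow}, $\int|\Phi_t(y,\xi)|\,d\xi\le C\Gamma(y)$ for $0\le t\le1$. Split $v\circ T$ into $v\circ T-\cI v$ and $\cI v$. A change of variables and \eqref{A2} give
\begin{align*}
\int\psi\big(\cG^0(v\circ T)-\nabla\cI v\big)dx={}&\iint\Phi_1(y,\xi)\,(v\circ T-\cI v)(y)\,d\xi\,dy\\
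&+\int_0^1\!\!\iint\Phi_t(y,\xi)\,\big(\xi\cdot\nabla\cI v(y)\big)\,d\xi\,dy\,dt.
\end{align*}
By \eqref{e:I}, both terms are at most $C\delta\|\Gamma\|_{L^2(\Omega)}\le C\delta^{1/2}$.

\emph{Voronoi gradient.} Denote nodal values by subscripts. Grouping the terms by faces, we have
$$
\int\psi\,\cG v\,d\mu=\sum_{i<j}\frac{|F_{ij}|(v_j-v_i)}{|x_j-x_i|}\Big(\psi_i(c_{ij}-x_i+2hn_i)-\psi_j(c_{ij}-x_j+2hn_j)\Big).
$$
By \eqref{e:slow} the last factor is $\psi_{ij}(x_j-x_i)+O(h^2\Gamma(x_i))$, where $\psi_{ij}$ is the mean of $\psi$ on $F_{ij}$. The remainders sum to at most $Ch\|\Gamma\|_{L^2(\Omega)}$. The main terms sum to
$$
\sum_{i<j}(v_j-v_i)\,\nu_{ij}\int_{F_{ij}}\psi=-\int_\Omega(v\circ T)\nabla\psi\,dx=\int_\Omega\psi\nabla\cI v\,dx+O\big(\delta\|\Gamma\|_{L^2(\Omega)}\big),
$$
where we used \eqref{e:I}. Since $\delta\simeq h$, the proof is complete.
\end{proof}

\subsection{Linear elasticity and Stokes flow with traction conditions}

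Let $\mathbb C$ be a constant symmetric positive definite tensor on symmetric matrices, and let $1\le\lambda\le\infty$. Let $F$ be a bounded linear functional on $H^1(\Omega)^d$ that vanishes on $\cR$. It represents equilibrated body forces and surface tractions. The local problem is to find $u\in H^1(\Omega)^d/\cR$ and $\pi\in L^2(\Omega)$ such that
\begin{equation}\label{e:loc}
\int_\Omega(\mathbb C\sym\nabla u+\pi I_d):\nabla v\,dx=F(v)\quad\text{for all }v\in H^1(\Omega)^d,\qquad \dv u=\pi/\lambda.
\end{equation}
This is anisotropic elasticity for $\lambda<\infty$, and it includes the Stokes equations for $\lambda=\infty$.

Take $M$ large enough for Theorems \ref{t:korn} and \ref{t:infsup} with $p=2$, and take $L$ from Lemma \ref{l:sector} or \ref{l:vor}. We remove the rigid motions by pinning the body on $B_*=B(x_*,L\delta)$:
$$
U_\delta=\{v\in L^2(\mu)^d:v=0\text{ on }B_*\},\qquad W_\delta=\{q\in L^2(\mu):q=0\text{ on }B(x_*,(L+1)\delta)\}.
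$$
The nonlocal problem is to find $(u_\delta,\pi_\delta)\in U_\delta\times W_\delta$ such that
\begin{equation}\label{e:nl}
\begin{aligned}
\int\big(\mathbb C\,\cE u_\delta:\cE v+\pi_\delta\,\cD v\big)\,d\mu&=F(\cI v)&&\text{for all }v\in U_\delta,\\
\int q\,(\cD u_\delta-\pi_\delta/\lambda)\,d\mu&=0&&\text{for all }q\in W_\delta.
\end{aligned}
\end{equation}
It uses one gradient per point, no points outside the body, and no penalty on either unknown.

\begin{thrm}\label{t:conv}
Let $\cG$ be the sector gradient with $0\le h\le c_1\delta$, or the Voronoi gradient. For small $\delta$, problem \eqref{e:nl} has a unique solution. For all $u^\sharp\in C^2(\RR^d)^d$ and $\pi^\sharp\in C^1(\RR^d)$,
\begin{multline*}
\inf_{\rho\in\cR}\|\cI u_\delta-u-\rho\|_{H^1(\Omega)}+\|(\cE u_\delta)\circ T-\sym\nabla u\|_{L^2(\Omega)}+\|\pi_\delta\circ T-\pi\|_{L^2(\Omega)}\\
\le C\Big(\|u-u^\sharp\|_{H^1(\Omega)}+\|\pi-\pi^\sharp\|_{L^2(\Omega)}+\epsilon\|u^\sharp\|_{C^2}+\epsilon\|\pi^\sharp\|_{C^1}\Big),
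\end{multline*}
where $C$ does not depend on $\delta$, $h$, $\lambda$ or the particle positions. In particular, the error is $O(\epsilon)$ for smooth solutions, and it tends to zero with $\epsilon$ for every $F$.
\end{thrm}

\begin{proof}
Theorem \ref{t:korn} applies to all $v\in U_\delta$. Combined with Lemma \ref{l:elem}(ii) on $B_*$, it shows that $\|\cE v\|_2$ is equivalent to $\|v\|_2$ on $U_\delta$ for each fixed $\delta$. We use $\|\cE v\|_2$ as the Hilbert norm of $U_\delta$.

For $q\in W_\delta$, Theorem \ref{t:infsup} provides $v$ with $[v]_2\le1$ and $\int q\,\cD v\,d\mu\ge c\|q\|_2$. Let $v_*$ be the mean of $v$ on $B(x_*,\delta)$, and put $v'=(v-v_*)\chi_{X\setminus B_*}\in U_\delta$. Then $\cD v'=\cD v$ wherever $q\ne0$, and Lemma \ref{l:elem} gives
$$\|\cE v'\|_2\le C[v]_2+C\delta^{-1}\|(v-v_*)\chi_{B_*}\|_2\le C.$$
So the inf-sup condition holds uniformly on $U_\delta\times W_\delta$.

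Consider \eqref{e:nl} with general right sides $f_1\in U_\delta^*$ and $f_2\in W_\delta^*$. Testing with a solution $(v,q)$, and then using the inf-sup condition, gives
$$
c\|\cE v\|_2^2\le\|f_1\|\,\|\cE v\|_2+\|f_2\|\,\|q\|_2,\qquad \|q\|_2\le C(\|\cE v\|_2+\|f_1\|).
$$
Therefore
\begin{equation}\label{e:stab}
\|\cE v\|_2+\|q\|_2\le C(\|f_1\|+\|f_2\|)
\end{equation}
uniformly in $\lambda$. The operator of the system is symmetric and bounded below, hence invertible.

The error estimate now follows the usual pattern for nonconforming methods \cite{gdm}. Denote by $\Theta$ the expression in large parentheses in the statement, and define
$$\hat u=(u^\sharp-u^\sharp(x_*))\chi_{X\setminus B_*}\in U_\delta,\qquad \hat\pi=\pi^\sharp\chi_{X\setminus B(x_*,(L+1)\delta)}\in W_\delta.$$
Since $\delta^{d/2}\le\delta\le C\epsilon$, Lemma \ref{l:elem}(i) gives
\begin{equation}\label{e:approx}
[\hat u-u^\sharp]_2+\|\cG\hat u-\nabla u^\sharp\|_2+\|\hat\pi-\pi^\sharp\|_2\le C\Theta.
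\end{equation}
Let $S^\sharp=\mathbb C\sym\nabla u^\sharp+\pi^\sharp I_d$. By \eqref{e:loc}, \eqref{e:I} and Lemma \ref{l:ibp}, every $v\in L^2(\mu)^d$ satisfies
$$
F(\cI v)=\int_\Omega S^\sharp:\nabla\cI v\,dx+O(\Theta[v]_2)=\int S^\sharp:\cE v\,d\mu+O(\Theta[v]_2).
$$
Neither $F(\cI v)$ nor $\cE v$ changes when a rigid motion is added to $v$. For $v\in U_\delta$, Theorem \ref{t:korn} therefore lets us replace $[v]_2$ by $\|\cE v\|_2$ in the last remainder. By \eqref{e:approx}, the residual of $(\hat u,\hat\pi)$ in the first equation of \eqref{e:nl} has norm at most $C\Theta$. The same is true for the second equation, because $\dv u=\pi/\lambda$ and $\|g\circ T-g\|_{L^\infty(\Omega)}\le h\|g\|_{C^1}$ for smooth $g$. Now \eqref{e:stab} gives
$$\|\cE(u_\delta-\hat u)\|_2+\|\pi_\delta-\hat\pi\|_2\le C\Theta.$$
The asserted estimate follows from Theorem \ref{t:korn}, \eqref{e:approx}, \eqref{e:I} and the Poincar\'e inequality on $\Omega$. Convergence for every $F$ follows from the density of smooth functions in $H^1(\Omega)$ and $L^2(\Omega)$.
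\end{proof}

\section{Conclusion}

The stabilizing effect of one-sided interactions found in \cite{ld} does not depend on translation invariance. A cone condition on the kernel, with exactness on affine functions and connectivity, gives both Korn's second inequality and the inf-sup condition for measurable kernels and general measures. Correspondence models with one gradient per point can therefore be stable and convergent on Lipschitz bodies with free surfaces and on unstructured particle sets, up to the incompressible limit.

The results have limits. We treat bounded kernels and small strains. The exact half-ball is the borderline case $\theta=0$ of (R1) and is not covered; Remark \ref{r:sharp} shows that a theory for rough kernels in that case needs a further hypothesis. Proposition \ref{p:brouwer} shows that the orientation must have a singularity on a convex body, but it does not show that the body must be pinned there. Finally, our proofs give no useful numerical values for the constants $M$ and $L$. Realistic bounds for them, and extensions to finite strain and to evolving cracks, remain open.

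\end{document}
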